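\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\H}{\mathcal H}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\newcommand{\qRel}{\mathbf{qRel}}
\newcommand{\qPOS}{\mathbf{qPOS}}
\newcommand{\WRel}{\mathbf{WRel}}
\newcommand{\WSet}{\mathbf{WSet}}
\newcommand{\WPOS}{\mathbf{WPOS}}
\newcommand{\Eval}{\mathrm{Eval}}
\newcommand{\Pow}{\mathrm{Pow}}
\newcommand{\Dwn}{\mathrm{Dwn}}
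\newcommand{\mem}{{\ni}}
\newcommand{\vtensor}{\mathbin{\overline\otimes}}

\title{Quantum posets and power sets over arbitrary von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kornell, Lindenhovius and Mislove proved that quantum partial orders on hereditarily atomic von Neumann algebras form a complete, cocomplete and symmetric monoidal closed category. We prove this for arbitrary von Neumann algebras. We also show that every von Neumann algebra has a quantum power set, into which each of its quantum partial orders embeds. This power set is a poset of maps into $\{0,1\}$ exactly when the algebra is hereditarily atomic. Finally, we characterize the epimorphisms of both categories and show that the original one is locally finitely presentable.
\end{abstract}

\maketitle

This paper studies partial orders on the quantum spaces that are dual to von Neumann algebras. Weaver defined such orders as part of his theory of quantum relations \cite{Weaver}, and his definition applies to every von Neumann algebra. Their category theory was developed by Kornell, Lindenhovius and Mislove \cite{KLM} for the hereditarily atomic algebras, that is, the $\ell^\infty$-sums of matrix algebras, which correspond to quantum sets \cite{Sets}. The main theorem of \cite{KLM} says that the resulting category $\qPOS$ is complete, cocomplete and symmetric monoidal closed. Its hypothesis excludes $L^\infty[0,1]$, the algebra $L(\ell^2)$ of all bounded operators, and every algebra of type II or III.

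The same hypothesis is in force in later work on quantum cpos \cite{CPO}, quantum suplattices \cite{Sup} and quantum graphs of homomorphisms \cite{Graphs}. A principal reason is that the category $\qRel$ of quantum sets and relations is compact closed, whereas the category $\WRel$ of all von Neumann algebras and quantum relations is not. Jen\v ca and Lindenhovius cite the power set monad as an example of the constructions that ``appear impossible at the level of general von Neumann algebras'' \cite[Introduction]{Quantaloids}.

Several results are available for general algebras. Kornell identified quantum functions with normal $*$-homomorphisms \cite{Functions} and proved that their category is monoidal closed \cite{Collections}; we rely on both facts. Daws has given a detailed account of $\WRel$ \cite{Daws}, and Zhu has studied limits and colimits of quantum graphs on general von Neumann algebras \cite{Zhu}. To our knowledge, neither internal homs of quantum orders nor power sets have been constructed in this generality.

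\begin{definition*}
A W*-poset is a von Neumann algebra $M\subseteq L(H)$ together with an ultraweakly closed algebra $R\subseteq L(H)$ such that $R\cap R^\dagger=M'$.
\end{definition*}

\noindent These are Weaver's quantum partial orders. With monotone functions, defined by the same inequalities as in \cite{KLM}, they form a category $\WPOS$. Our main result is the following.

\begin{theorem*}
The category $\WPOS$ is complete, cocomplete and symmetric monoidal closed. It contains $\qPOS$ as a full coreflective subcategory that is closed under the monoidal product, and this subcategory is locally finitely presentable.
\end{theorem*}

\noindent This combines Theorems \ref{complete}, \ref{cocomplete}, \ref{closed}, \ref{coreflective} and \ref{lfp}. The theorem of \cite{KLM} follows by coreflection, and local finite presentability strengthens its conclusion in the original setting. The formula for limits and the outline of the internal hom are taken from \cite{KLM}, with commutants replacing the arguments about atoms. Coequalizers were obtained there from an abstract existence theorem, whereas we construct all colimits explicitly. The construction also characterizes the epimorphisms, which \cite{KLM} left undetermined. They need not be surjective, even in $\qPOS$ (Section \ref{sec:epi}).

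Our second result is that power sets exist without compactness. We write $\WSet$ for the subcategory of functions in $\WRel$, and we call its objects W*-sets.

\begin{theorem*}
The inclusion $\WSet\to\WRel$ has a right adjoint $\Pow$. Each $\Pow(\X)$ is canonically a W*-poset, and every W*-poset $(\X,R)$ has an order embedding into $\Pow(\X)$.
\end{theorem*}

\noindent In \cite{KLM}, the power set of a quantum set is defined as the internal hom from its dual to the chain $\BB=\{0\sqsubset1\}$. We instead decompose each relation into $\X$ as a direct sum of relations of bounded size, and then assemble all the possible summands into one membership relation. The last theorem shows that the earlier definition could not have been adapted by finding a substitute for the dual.

\begin{theorem*}
There is a W*-poset $\Y$ such that $\Pow(\X)\cong[\Y,\BB]$ in $\WPOS$ if and only if the von Neumann algebra of $\X$ is hereditarily atomic.
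\end{theorem*}

\section{Definitions and examples}
We first fix notation for the notions of \cite{Weaver, Functions, KLM}. Hilbert spaces may have any dimension, including zero. For spaces of operators, ``closed'' means ultraweakly closed. Homomorphisms of von Neumann algebras are unital normal $*$-homomorphisms.

\begin{definition}
A \emph{W*-set} $\X$ is a von Neumann algebra $M_\X\subseteq L(H_\X)$. A \emph{relation} $V\colon\X\to\Y$ is a closed $M_\Y'$-$M_\X'$-subbimodule of $L(H_\X,H_\Y)$. The composite $WV$ of two relations is the closed span of the products $wv$. The identity relation is $I_\X=M_\X'$, and $V^\dagger=\{v^\dagger:v\in V\}$. A relation $F\colon\X\to\Y$ is a \emph{function} if $I_\X\le F^\dagger F$ and $FF^\dagger\le I_\Y$, where $\le$ denotes inclusion.
\end{definition}

Multiplication of operators is separately ultraweakly continuous, so composition is associative and preserves joins in each variable. Meets are intersections. Functions $F\colon\X\to\Y$ correspond to homomorphisms $F^\star\colon M_\Y\to M_\X$ (Proposition \ref{duality}). We move functions across inequalities by Lemma \ref{shunt}(a), usually without comment.

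\begin{definition}
A relation $R$ on $\X$ is a \emph{pre-order} if $I_\X\le R$ and $RR\le R$. It is an \emph{order}, and $(\X,R)$ is a \emph{W*-poset}, if also $R\wedge R^\dagger=I_\X$. A function $F\colon(\X,R)\to(\Y,S)$ is \emph{monotone} if $R\le F^\dagger SF$, and it is an \emph{order embedding} if equality holds.
\end{definition}

Monotonicity is equivalent to each of $FR\le SF$, $RF^\dagger\le F^\dagger S$ and $FRF^\dagger\le S$.

\begin{example}\label{algebra}
Let $R\subseteq L(H)$ be a closed unital algebra. Then $R\cap R^\dagger$ is a von Neumann algebra. By the double commutant theorem, $R$ is an order on the W*-set given by $M_\X=(R\cap R^\dagger)'$. We call $(\X,R)$ the W*-poset \emph{determined by} $R$. For instance, the operators that preserve every subspace $L^2[s,1]$ of $L^2[0,1]$ order $L^\infty[0,1]$, and the analytic Toeplitz operators order $L(H^2)$.
\end{example}

\begin{example}\label{discrete}
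Call $\X$ \emph{discrete} if $M_\X$ is hereditarily atomic. A quantum set gives a discrete W*-set on the direct sum of its atoms, and a relation between quantum sets gives the closed span of its components. This is an equivalence from $\qRel$ to the full subcategory of discrete objects of $\WRel$ \cite[A.2]{Structures}, and it respects inclusions, adjoints and tensor products. We therefore identify $\qPOS$ with the category of discrete W*-posets. We will use that von Neumann subalgebras of hereditarily atomic algebras are hereditarily atomic \cite[Proposition 5.4]{Sets}.
\end{example}

\begin{lemma}\label{pointwise}
Let $(\Y,S)$ be a W*-poset. For functions $F,G\colon\X\to\Y$, write $F\sqsubseteq G$ if $GF^\dagger\le S$, or equivalently, if $I_\X\le G^\dagger SF$. If $F\sqsubseteq G$ and $G\sqsubseteq F$, then $F=G$.
\end{lemma}
\begin{proof}
We have $GF^\dagger\le S\wedge S^\dagger=I_\Y$, so $G\le F$. Apply Lemma \ref{shunt}(c).
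\end{proof}

\section{Subposets}
In the absence of atoms, subsets are described by central projections. A function $F$ is called \emph{injective} if $F^\dagger F=I$ and \emph{surjective} if $FF^\dagger=I$.

\begin{lemma}\label{pullback}
Let $(\Y,S)$ be a W*-poset, and let $F\colon\X\to\Y$ be a function. Then $T=F^\dagger SF$ is a pre-order, and $T\wedge T^\dagger=F^\dagger F=F^\star(M_\Y)'$. Thus $T$ is an order if and only if $F$ is injective.
\end{lemma}
\begin{proof}
We have $I_\X\le F^\dagger F\le T$ and $TT\le F^\dagger SSF\le T$. The formula for $T\wedge T^\dagger$ follows from Lemma \ref{shunt}(b) and Proposition \ref{duality}.
\end{proof}

\begin{lemma}\label{subsets}
Let $\Y$ be a W*-set.
\begin{itemize}
\item[(a)] Each relation $D\le I_\Y$ equals $JJ^\dagger$ for an injective function $J$ into $\Y$.
\item[(b)] A function $F$ into $\Y$ factors through an injective function $J$ if and only if $FF^\dagger\le JJ^\dagger$. The factor is then unique and equals $J^\dagger F$.
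\end{itemize}
\end{lemma}
\begin{proof}
(a) As a closed two-sided ideal of $M_\Y'$, the relation $D$ equals $zM_\Y'$ for a central projection $z$. Let $J^\star$ be the restriction map from $M_\Y$ onto $zM_\Y\subseteq L(zH_\Y)$. By Proposition \ref{duality}, $J$ is injective and $J=M_\Y'j$, where $j\colon zH_\Y\to H_\Y$ is the inclusion. Hence $JJ^\dagger=zM_\Y'$.

(b) If $F=JG$, then $FF^\dagger\le JJ^\dagger$ and $G=J^\dagger F$. Conversely, suppose that $FF^\dagger\le JJ^\dagger$, and put $G=J^\dagger F$. Then $F\le FF^\dagger F\le JG\le F$. Moreover, $G^\dagger G=F^\dagger JG=F^\dagger F\ge I$ and $GG^\dagger\le J^\dagger J=I$.
\end{proof}

We call the domain of the function $J$ constructed in (a) a \emph{subset} of $\Y$. If $S$ orders $\Y$, then $J^\dagger SJ$ makes this subset a \emph{subposet}. The \emph{range} of a function $F$ is the subset given by $D=FF^\dagger$, and the factor $J^\dagger F$ is surjective. The range is the least subset through which $F$ factors, so its algebra is isomorphic to $F^\star(M_\Y)$.

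If $J$ is an order embedding, then a function $G$ is monotone exactly when $JG$ is. In particular, an order embedding that is invertible in $\WSet$ is an isomorphism in $\WPOS$. This applies to every surjective order embedding, by Lemma \ref{pullback}.

\section{Completeness}
Limits are given by the same formula as in \cite{KLM}. The category of von Neumann algebras has all small colimits \cite[Section 5]{Collections}, so $\WSet$ is complete.

\begin{theorem}\label{complete}
The category $\WPOS$ is complete. If $(\X_\alpha,R_\alpha)$ are the objects of a small diagram and $F_\alpha\colon\X\to\X_\alpha$ is its limiting cone in $\WSet$, then its limit in $\WPOS$ is $\X$ ordered by $R=\bigwedge_\alpha F_\alpha^\dagger R_\alpha F_\alpha$.
\end{theorem}
\begin{proof}
Let $N\subseteq M_\X$ be the von Neumann algebra generated by the images of the $F_\alpha^\star$. The universal property of $M_\X$ gives a homomorphism $M_\X\to N$ whose composite with the inclusion is the identity of $M_\X$. Hence $N=M_\X$. The relation $R$ is an intersection of pre-orders and thus a pre-order. By Lemma \ref{pullback},
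\[R\wedge R^\dagger=\bigcap_\alpha F_\alpha^\star(M_{\X_\alpha})'=N'=I_\X.\]
For any function $G$ from a W*-poset to $\X$, Lemma \ref{shunt}(b) gives $G^\dagger RG=\bigwedge_\alpha(F_\alpha G)^\dagger R_\alpha(F_\alpha G)$. So $G$ is monotone if and only if every $F_\alpha G$ is, which proves the theorem.
\end{proof}

\section{Cocompleteness}
We construct a colimit by generating its order first and then recovering its underlying W*-set from Example \ref{algebra}. Given a family of W*-posets $(\X_\alpha,R_\alpha)$, write $H=\bigoplus_\alpha H_{\X_\alpha}$, and let $j_\alpha\colon H_{\X_\alpha}\to H$ be the inclusions.

\begin{lemma}\label{gluing}
Let $R\subseteq L(H)$ be a closed algebra that contains each $j_\alpha R_\alpha j_\alpha^\dagger$. Then $R$ is unital. Let $(\X,R)$ be the W*-poset that it determines, and let $C_\alpha$ be the closure of $I_\X j_\alpha$. Then $M_\X\subseteq\bigoplus_\alpha M_{\X_\alpha}$, each $C_\alpha$ is a monotone function $\X_\alpha\to\X$, and
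\[C_\beta^\dagger RC_\alpha=j_\beta^\dagger Rj_\alpha,\qquad \bigvee_\alpha C_\alpha C_\alpha^\dagger=I_\X.\]
\end{lemma}
\begin{proof}
The projections $j_\alpha j_\alpha^\dagger$ lie in $R$ and sum to $1$. The algebra $I_\X=R\cap R^\dagger$ contains each $j_\alpha I_{\X_\alpha}j_\alpha^\dagger$. This shows that $C_\alpha$ is a relation and, on taking commutants, that $M_\X\subseteq\bigoplus_\alpha M_{\X_\alpha}$. Since $1\in C_\alpha^\dagger C_\alpha$ and $j_\alpha j_\alpha^\dagger\in C_\alpha C_\alpha^\dagger\le I_\X$, each $C_\alpha$ is a function and the second formula holds. The first holds because $I_\X RI_\X=R$ and the space $j_\beta^\dagger Rj_\alpha=\{b:j_\beta bj_\alpha^\dagger\in R\}$ is closed. Taking $\beta=\alpha$ shows that $C_\alpha$ is monotone.
\end{proof}

\begin{theorem}\label{cocomplete}
The category $\WPOS$ is cocomplete. Consider a small diagram with objects $(\X_\alpha,R_\alpha)$ and morphisms $F_f\colon\X_\alpha\to\X_\beta$. Its colimit is the W*-poset determined by the closed algebra $R$ that is generated by all the spaces
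\[j_\alpha R_\alpha j_\alpha^\dagger,\qquad j_\beta F_fj_\alpha^\dagger,\qquad j_\alpha F_f^\dagger j_\beta^\dagger,\]
and the functions $C_\alpha$ form the colimiting cocone.
\end{theorem}
\begin{proof}
Since $j_\beta F_fj_\alpha^\dagger\subseteq R\cap R^\dagger=I_\X$, we have $C_\beta F_f\le C_\alpha$. By Lemma \ref{shunt}(c), the $C_\alpha$ form a cocone.

Let $G_\alpha\colon(\X_\alpha,R_\alpha)\to(\Y,S)$ be any cocone, and let $G\subseteq L(H,H_\Y)$ be the closed span of the spaces $G_\alpha j_\alpha^\dagger$. Then $G$ is a left $I_\Y$-module, and $GG^\dagger\le I_\Y$ because $j_\alpha^\dagger j_\beta=0$ for $\alpha\ne\beta$. Also, $G^\dagger G$ contains each $j_\alpha j_\alpha^\dagger$ and hence contains $1$. Thus $G$ is a function to $\Y$ from the W*-set with algebra $L(H)$. By Lemma \ref{pullback}, $T=G^\dagger SG$ is a closed algebra with $T\cap T^\dagger=G^\dagger G$.

The algebra $T$ contains each $j_\beta G_\beta^\dagger SG_\alpha j_\alpha^\dagger$. Monotonicity gives $R_\alpha\le G_\alpha^\dagger SG_\alpha$, and the equation $G_\beta F_f=G_\alpha$ gives $F_f\le G_\beta^\dagger G_\alpha$ and $F_f^\dagger\le G_\alpha^\dagger G_\beta$. So $T$ contains the generators of $R$. It follows that $R\le T$ and $I_\X\le G^\dagger G$. Therefore $GI_\X\le GG^\dagger G\le G$, so $G$ is a relation $\X\to\Y$, and by the preceding inequalities it is a monotone function. The relation $GC_\alpha$ is the closure of $Gj_\alpha$, which is $G_\alpha$.

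Finally, any function $G'$ with $G'C_\alpha=G_\alpha$ for all $\alpha$ equals $\bigvee_\alpha G'C_\alpha C_\alpha^\dagger=\bigvee_\alpha G_\alpha C_\alpha^\dagger$. So $G$ is unique.
\end{proof}

\section{Epimorphisms}\label{sec:epi}
We apply Lemma \ref{gluing} to determine the epimorphisms. The criterion is analogous to the description of lax epimorphisms of categories as absolutely dense functors \cite{Lax}. For ordinary posets, it says that every $y$ satisfies $y\sqsubseteq f(x)\sqsubseteq y$ for some $x$.

\begin{theorem}\label{epi}
A monotone function $F\colon(\X,R)\to(\Y,S)$ is an epimorphism in $\WPOS$ if and only if $I_\Y\le SFF^\dagger S$. The same criterion holds in $\qPOS$.
\end{theorem}
\begin{proof}
Put $D=SFF^\dagger S$. Assume that $I_\Y\le D$, and let $G_1,G_2\colon(\Y,S)\to(\Z,T)$ be monotone with $G_1F=G_2F$. Then
\[G_2G_1^\dagger\le G_2SFF^\dagger SG_1^\dagger\le T(G_2F)(G_1F)^\dagger T\le T.\]
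By symmetry and Lemma \ref{pointwise}, $G_1=G_2$.

Conversely, assume that $F$ is an epimorphism. Since $D\le S$ and $SD=D=DS$,
\[T=\begin{pmatrix}S&D\\D&S\end{pmatrix}\subseteq L(H_\Y\oplus H_\Y)\]
is a closed algebra. Lemma \ref{gluing} provides a W*-poset $(\Z,T)$, which is discrete if $\Y$ is, and monotone functions $C_1,C_2\colon\Y\to\Z$ with $C_1^\dagger TC_1=S$ and $C_2^\dagger TC_1=C_1^\dagger TC_2=D$. Now
\[I_\X\le F^\dagger FF^\dagger F\le F^\dagger DF=(C_2F)^\dagger T(C_1F).\]
By symmetry and Lemma \ref{pointwise}, $C_1F=C_2F$. Hence $C_1=C_2$, and $D=S\ge I_\Y$.
\end{proof}

\begin{example}
Let $a=\mathrm{diag}(1,2)$, and consider the algebra
\[S=\begin{pmatrix}\CC1&\CC a^{-1}\\ \CC a&\CC1\end{pmatrix}\subseteq L(\CC^2\oplus\CC^2).\]
It orders $M_2(\CC)\oplus M_2(\CC)$, because $a^\dagger$ is not a multiple of $a^{-1}$. Let $J$ be the inclusion of the first summand as a subposet. Then $SJJ^\dagger S$ contains the projections onto both summands, since $aa^{-1}=1$. So $J$ is an epimorphism in $\qPOS$ that is not surjective.
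\end{example}

\section{Monoidal product}
The monoidal product is the spatial tensor product. Define $\X\times\Y$ by $M_{\X\times\Y}=M_\X\vtensor M_\Y$ on $H_\X\otimes H_\Y$, and let $\mathbf 1$ be $\CC$ acting on $\CC$. For relations $V$ and $W$, let $V\times W$ be the closed span of the operators $v\otimes w$.

The commutation theorem $(M\vtensor N)'=M'\vtensor N'$ \cite[Theorem IV.5.9]{Takesaki} says that $I_\X\times I_\Y=I_{\X\times\Y}$. By separate continuity, $(V'\times W')(V\times W)=V'V\times W'W$, and clearly $(V\times W)^\dagger=V^\dagger\times W^\dagger$. So $\times$ is a bifunctor on $\WRel$ that preserves functions. Each associator, unitor or symmetry $u$ of Hilbert spaces gives an invertible function $Iu=uI$. These make $\WRel$ and $\WSet$ symmetric monoidal, with naturality checked on elementary tensors. The operators in $F\times G$ lie in the function defined by $F^\star\vtensor G^\star$, so $(F\times G)^\star=F^\star\vtensor G^\star$ by Lemma \ref{shunt}(c).

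\begin{proposition}
The product $(\X,R)\times(\Y,S)=(\X\times\Y,R\times S)$ makes $\WPOS$ a symmetric monoidal category.
\end{proposition}
\begin{proof}
The identities above show that $R\times S$ is a pre-order and that products of monotone functions are monotone. The structural isomorphisms are monotone by their naturality in $\WRel$. It remains to prove antisymmetry.

Let $t\in(R\times S)\cap(R^\dagger\times S^\dagger)$. For $\zeta,\eta\in H_\Y$, the slice map $b\mapsto(1\otimes\langle\zeta|)\,b\,(1\otimes|\eta\rangle)$ is ultraweakly continuous, so it maps $R\times S$ into $R$ and $R^\dagger\times S^\dagger$ into $R^\dagger$. All these slices of $t$ therefore lie in $M_\X'$, which means that $t$ commutes with $M_\X\otimes1$. Likewise, $t$ commutes with $1\otimes M_\Y$. Hence $t\in I_{\X\times\Y}$.
\end{proof}

\section{Monoidal closure}
We obtain the internal hom as a subset of Kornell's free exponential. His theorem \cite[Theorem 1.1]{Collections} states that for von Neumann algebras $M$ and $N$, there are a von Neumann algebra $M^{*N}$ and a homomorphism $\varepsilon\colon M\to M^{*N}\vtensor N$ such that every homomorphism $M\to P\vtensor N$ equals $(\rho\vtensor\mathrm{id})\circ\varepsilon$ for a unique homomorphism $\rho\colon M^{*N}\to P$. In our notation, there is a function $\Eval\colon\Z^\Y\times\Y\to\Z$ such that every function $\X\times\Y\to\Z$ equals $\Eval(G\times I_\Y)$ for a unique function $G\colon\X\to\Z^\Y$.

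\begin{lemma}\label{minimal}
If $q\in L(H_{\Z^\Y})$ and $q\otimes1\in\Eval^\dagger\Eval$, then $q\in I_{\Z^\Y}$.
\end{lemma}
\begin{proof}
We have $\Eval^\dagger\Eval=\varepsilon(M_\Z)'$. The operators $q$ in question thus form a von Neumann algebra containing $M_{\Z^\Y}'$. Write it as $N'$, where $N$ is a von Neumann subalgebra of $M_{\Z^\Y}$. Then $\varepsilon(M_\Z)$ commutes with $N'\vtensor M_\Y'$, so it is contained in $N\vtensor M_\Y$. The universal property gives a homomorphism $M_{\Z^\Y}\to N$ whose composite with the inclusion is the identity. Hence $N=M_{\Z^\Y}$.
\end{proof}

\begin{theorem}\label{closed}
The category $\WPOS$ is monoidal closed. Explicitly, for W*-posets $(\Y,S)$ and $(\Z,T)$, there are a subset $J\colon[\Y,\Z]\to\Z^\Y$ and an order $Q$ on $[\Y,\Z]$ such that, for each W*-poset $(\X,R)$, the map $F\mapsto\hat F=\Eval(JF\times I_\Y)$ is a natural bijection
\[\WPOS(\X,[\Y,\Z])\to\WPOS(\X\times\Y,\Z).\]
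Moreover, for all functions $F\colon\W\to[\Y,\Z]$ and $G\colon\W'\to[\Y,\Z]$ and all relations $A\colon\W\to\W'$,
\begin{equation}\label{homorder}
A\le G^\dagger QF\iff A\times S\le\hat G^\dagger T\hat F.
\end{equation}
\end{theorem}
\begin{proof}
Let $U$ be the pre-order $\Eval^\dagger\,T\,\Eval$, and define
\[Q_0=\{q\in L(H_{\Z^\Y}):q\otimes s\in U\text{ for all }s\in S\}.\]
This is a relation on $\Z^\Y$. It is transitive because $qq'\otimes s=(q\otimes s)(q'\otimes1)$. If $q\in Q_0\cap Q_0^\dagger$, then $q\otimes1\in U\cap U^\dagger=\Eval^\dagger\Eval$ by Lemma \ref{pullback}. Hence $Q_0\wedge Q_0^\dagger\le I$ by Lemma \ref{minimal}.

Use Lemma \ref{subsets} to define the subset $J$ by $JJ^\dagger=Q_0\wedge I$, and put $Q=J^\dagger Q_0J$. Then
\[I=J^\dagger JJ^\dagger J\le Q,\qquad QQ\le J^\dagger Q_0Q_0J\le Q,\qquad Q\wedge Q^\dagger=J^\dagger(Q_0\wedge Q_0^\dagger)J\le I.\]
So $Q$ is an order. Equivalence \eqref{homorder} follows from
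\[A\le G^\dagger QF\iff JGA(JF)^\dagger\le Q_0\iff (JG\times I)(A\times S)(JF\times I)^\dagger\le U.\]
Taking $G=F$ and $A=R$, we see that $F$ is monotone if and only if $\hat F$ is.

The map $F\mapsto\hat F$ is natural in $\X$, and it is one-to-one because $J$ is injective. To see that it is onto, write a given monotone function $\X\times\Y\to\Z$ as $\Eval(F_0\times I)$. Its monotonicity says that $(F_0RF_0^\dagger)\times S\le U$. Thus $F_0F_0^\dagger\le F_0RF_0^\dagger\le Q_0$, and so $F_0F_0^\dagger\le Q_0\wedge I=JJ^\dagger$. By Lemma \ref{subsets}, $F_0=JF$ for a function $F$, and the given function is $\hat F$.
\end{proof}

\section{Discrete posets}
We now recover the main theorem of \cite{KLM} and strengthen its conclusion. For a W*-set $\X$, let $\X_d$ be the subset given by the sum of those minimal central projections $z$ for which $zM_\X$ is finite-dimensional. It is the largest discrete subset of $\X$.

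\begin{theorem}\label{coreflective}
The subposet $\X_d$ is the coreflection of a W*-poset $\X$ into $\qPOS$. Consequently, $\qPOS$ is closed under colimits in $\WPOS$, its limits are the coreflections of those in $\WPOS$, and it has internal homs $[\Y,\Z]_d$.
\end{theorem}
\begin{proof}
Let $F\colon\W\to\X$ be monotone with $\W$ discrete. The algebra of the range of $F$ is isomorphic to a von Neumann subalgebra of $M_\W$, so this range is discrete. Hence $F$ factors uniquely through $\X_d$, and the factor is monotone. The consequences are formal, given that products of discrete W*-sets are discrete.
\end{proof}

Call $\X$ \emph{finite} if $M_\X$ is finite-dimensional. Up to isomorphism, $H_\X$ is then finite-dimensional as well. So every directed family of relations between two finite W*-sets has a greatest member. Recall that an object is \emph{finitely presentable} if its hom functor preserves directed colimits. A cocomplete category is \emph{locally finitely presentable} if every object is a directed colimit of objects from a fixed set of finitely presentable ones \cite{AR}.

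\begin{theorem}\label{lfp}
The category $\qPOS$ is locally finitely presentable, and its finitely presentable objects are the finite ones.
\end{theorem}
\begin{proof}
Let $(\X,R)$ be the colimit of a directed diagram $F_{\beta\alpha}\colon(\X_\alpha,R_\alpha)\to(\X_\beta,R_\beta)$ in $\qPOS$, constructed as in Theorem \ref{cocomplete}. We claim that
\begin{equation}\label{directed}
C_\beta^\dagger RC_\alpha=\bigvee_{\gamma\ge\alpha,\beta}F_{\gamma\beta}^\dagger R_\gamma F_{\gamma\alpha}.
\end{equation}
Denote the right side by $B_{\beta\alpha}$. Its terms increase with $\gamma$, and it follows that $B_{\delta\beta}B_{\beta\alpha}\le B_{\delta\alpha}$. The closed span of the spaces $j_\beta B_{\beta\alpha}j_\alpha^\dagger$ is therefore an algebra. It lies in $R$ and contains the generators of $R$, which proves the claim.

Let $\W$ be a finite W*-poset, and let $G\colon\W\to\X$ be monotone. We show that $G$ factors through some $C_\gamma$. The relation $I_\X$ is the join of the relations $D=C_\alpha JJ^\dagger C_\alpha^\dagger$, where $\alpha$ is arbitrary and $J$ is the inclusion of a finite subset of $\X_\alpha$. This join is directed, because each $F_{\gamma\alpha}J$ has finite range. Thus $I_\W\le G^\dagger G=G^\dagger DG$ for one such $D$, and so $GG^\dagger\le D$. For the corresponding $\alpha$ and $J$, formula \eqref{directed} gives $\gamma\ge\alpha$ with
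\[(C_\alpha J)^\dagger R(C_\alpha J)=(F_{\gamma\alpha}J)^\dagger R_\gamma(F_{\gamma\alpha}J).\]
Write $F_{\gamma\alpha}J=KE$, where $K$ is the inclusion of the range and $EE^\dagger=I$. Put $N=C_\gamma K$, so that $NE=C_\alpha J$. Composing the last display with $E$ on the left and $E^\dagger$ on the right gives $N^\dagger RN=K^\dagger R_\gamma K$. Hence $N$ is an order embedding of a subposet of $\X_\gamma$, and $NN^\dagger=D\ge GG^\dagger$. By Lemmas \ref{pullback} and \ref{subsets}, $G$ factors monotonically through $N$, and thus through $C_\gamma$.

Next, suppose that $G_1,G_2\colon\W\to\X_\alpha$ satisfy $C_\alpha G_1=C_\alpha G_2$. Then $I_\W\le G_2^\dagger C_\alpha^\dagger RC_\alpha G_1$. By \eqref{directed}, $F_{\gamma\alpha}G_1\sqsubseteq F_{\gamma\alpha}G_2$ for all large $\gamma$. By symmetry, the two are equal for large $\gamma$. So $\W$ is finitely presentable.

Finally, take the diagram of all finite subposets $J_\alpha\colon\X_\alpha\to\Y$ of a discrete W*-poset $(\Y,S)$, and let $U\colon\X\to\Y$ be the induced map. Then $UU^\dagger=\bigvee_\alpha J_\alpha J_\alpha^\dagger=I_\Y$. Every term in \eqref{directed} equals $J_\beta^\dagger SJ_\alpha=C_\beta^\dagger U^\dagger SUC_\alpha$. Since $\bigvee_\alpha C_\alpha C_\alpha^\dagger=I_\X$, we get $R=U^\dagger SU$. So $U$ is an isomorphism. The finite W*-posets form a set up to isomorphism, and the first assertion follows. A finitely presentable $\Y$ is finite because its identity factors through some $J_\alpha$.
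\end{proof}

In contrast, $\WPOS$ has no generating set, so it is not locally presentable. Indeed, a homomorphism from $L(H)$ to a nonzero algebra is injective. Given a set of W*-posets, we can therefore choose $H$ so large that no nonzero member has a function to $L(H)$. No member then separates the two injections of $L(H)$ into its coproduct with itself.

\section{Quantum power set}
We construct the W*-poset of down-sets of a W*-poset $(\X,R)$. The power set is the case $R=I_\X$. Fix $(\X,R)$ and an infinite cardinal $\kappa$ that is at least the cardinality of the set $H_\X\otimes\ell^2$, where $\ell^2=\ell^2(\mathbb N)$.

\begin{definition}
A \emph{module} on a Hilbert space $H$ is a closed subspace $V\subseteq L(H,H_\X)$ such that $R^\dagger V\subseteq V$. For modules $V$ on $H$ and $W$ on $K$, put
\[\Sigma(V,W)=\{t\in L(H,K):Wt\subseteq V\text{ and }Vt^\dagger\subseteq W\}.\]
\end{definition}

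This is an operator version of the symmetric division of Freyd and Scedrov \cite{FS}. Each $\Sigma(V,W)$ is a closed subspace, and the definition gives
\begin{equation}\label{sigma}
\Sigma(V,W)^\dagger=\Sigma(W,V),\qquad\Sigma(W,U)\,\Sigma(V,W)\subseteq\Sigma(V,U).
\end{equation}
In particular, $\Sigma(V,V)$ is a von Neumann algebra.

The essential point of the next lemma is that $\kappa$ does not depend on $H$. Its first step is the well-known reflexivity of infinite amplifications, which Weaver also used to describe quantum relations by projections \cite[Section 2]{Weaver}.

\begin{lemma}\label{small}
For every module $V$ on a Hilbert space $H$, the identity of $H$ is a sum of pairwise orthogonal projections in $\Sigma(V,V)$, each of rank at most $\kappa$.
\end{lemma}
\begin{proof}
For $\eta\in H_\X\otimes\ell^2$, let $K_\eta\subseteq H\otimes\ell^2$ be the closure of $\{(v^\dagger\otimes1)\eta:v\in V\}$. We claim that $a\in L(H_\X,H)$ belongs to $V^\dagger$ whenever $(a\otimes1)\eta\in K_\eta$ for all $\eta$. Indeed, if $a\notin V^\dagger$, then some ultraweakly continuous functional vanishes on $V^\dagger$ but not at $a$. It has the form $b\mapsto\langle\xi|(b\otimes1)\eta\rangle$ with $\xi\in H\otimes\ell^2$ and $\eta\in H_\X\otimes\ell^2$. Then $\xi$ is orthogonal to $K_\eta$ but not to $(a\otimes1)\eta$.

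It follows that $t\in L(H)$ satisfies $tV^\dagger\subseteq V^\dagger$ if and only if $t\otimes1$ preserves every $K_\eta$. Applying this to $t$ and $t^\dagger$, we find that $t\in\Sigma(V,V)$ if and only if $t\otimes1$ commutes with the projection onto $K_\eta$ for every $\eta$. View these projections as $\mathbb N\times\mathbb N$ matrices over $L(H)$, and let $\Gamma$ be the set of all their entries. Then $\Gamma$ is self-adjoint, $|\Gamma|\le\kappa$, and $\Sigma(V,V)=\Gamma'$.

By Zorn's lemma, $H$ is an orthogonal sum of cyclic subspaces for the unital $*$-algebra generated by $\Gamma$. Their projections lie in $\Gamma'$. There are at most $\kappa$ words in $\Gamma$, so each of these subspaces has dimension at most $\kappa$.
\end{proof}

The pairs consisting of a Hilbert space $\ell^2(\mu)$, for a cardinal $\mu\le\kappa$, and a module on it form a set. Enumerate it as $(H_\lambda,V_\lambda)_{\lambda\in\Lambda}$. Let $H_\Lambda=\bigoplus_\lambda H_\lambda$, with inclusions $j_\lambda$.

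\begin{definition}
Define a module $\mem$ on $H_\Lambda$ and a closed unital algebra $Q$ by
\[\mem=\{v\in L(H_\Lambda,H_\X):vj_\lambda\in V_\lambda\text{ for all }\lambda\},\qquad Q=\{t\in L(H_\Lambda):\mem t^\dagger\subseteq\mem\}.\]
Let $\Dwn(\X,R)$ be the W*-poset determined by $Q$. The \emph{quantum power set} of $\X$ is $\Pow(\X)=\Dwn(\X,I_\X)$.
\end{definition}

The identity relation of $\Dwn(\X,R)$ is $Q\cap Q^\dagger=\Sigma(\mem,\mem)$. Hence $\mem$ is a relation from $\Dwn(\X,R)$ to $\X$.

\begin{theorem}\label{power}
For every W*-set $\W$, the map $F\mapsto\mem F$ is a bijection from the functions $\W\to\Dwn(\X,R)$ onto the relations $V\colon\W\to\X$ with $R^\dagger V\le V$. For all functions $F\colon\W\to\Dwn(\X,R)$ and $G\colon\W'\to\Dwn(\X,R)$ and all relations $A\colon\W\to\W'$,
\begin{equation}\label{powerorder}
A\le G^\dagger QF\iff\mem FA^\dagger\le\mem G.
\end{equation}
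\end{theorem}
\begin{proof}
Since $\mem$ is a module, so is each $\mem F$. Conversely, let $V\colon\W\to\X$ satisfy $R^\dagger V\le V$. Then $V$ is a module on $H_\W$, and $I_\W\subseteq\Sigma(V,V)$. By \eqref{sigma}, $F=\Sigma(V,\mem)$ is a relation $\W\to\Dwn(\X,R)$ with $FF^\dagger\le I$.

We show that $1\in F^\dagger F$. Let $p\in\Sigma(V,V)$ be a projection of rank $\mu\le\kappa$, and choose an isometry $u\colon\ell^2(\mu)\to H_\W$ with $uu^\dagger=p$. Since $Vp\subseteq V$, the space $\{vu:v\in V\}$ equals $\{w:wu^\dagger\in V\}$. It is therefore closed, so it is one of the modules $V_\lambda$, and $u^\dagger\in\Sigma(V,V_\lambda)$. The definition of $\mem$ gives $j_\lambda\in\Sigma(V_\lambda,\mem)$. Thus $j_\lambda u^\dagger\in F$, and $p=(j_\lambda u^\dagger)^\dagger(j_\lambda u^\dagger)\in F^\dagger F$. By Lemma \ref{small}, $1\in F^\dagger F$. So $F$ is a function.

By the definition of $F$, we have $\mem F\le V$ and $VF^\dagger\le\mem$. The second inequality says that $V\le\mem F$, so $\mem F=V$. If $F'$ is any function with $\mem F'=V$, then $VF'^\dagger\le\mem$. Hence $F'\le\Sigma(V,\mem)=F$, and $F'=F$ by Lemma \ref{shunt}(c). Finally,
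\[A\le G^\dagger QF\iff GAF^\dagger\le Q\iff\mem FA^\dagger G^\dagger\le\mem\iff\mem FA^\dagger\le\mem G.\qedhere\]
\end{proof}

Taking $A=I_\W$ shows that $F\sqsubseteq G$ if and only if $\mem F\le\mem G$, so $Q$ plays the role of inclusion. The theorem determines $\Dwn(\X,R)$ up to isomorphism, and the choice of $\kappa$ is therefore immaterial.

\begin{corollary}
The inclusion $\WSet\to\WRel$ has a right adjoint $\Pow$ with counit $\mem$, and $\WRel$ is the Kleisli category of the resulting monad.
\end{corollary}
\begin{proof}
For $R=I_\X$, Theorem \ref{power} is the universal property of the counit. The second claim holds because the left adjoint is bijective on objects.
\end{proof}

If $S$ is an order on $\W$, then \eqref{powerorder} shows that $F$ is monotone exactly when $V=\mem F$ satisfies $VS^\dagger\le V$. Thus monotone functions into $\Dwn(\X,R)$ classify the monotone relations of \cite{Sup}, and the down-set adjunction of that paper also extends to all von Neumann algebras.

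\begin{theorem}
Let $(\X,R)$ be a W*-poset. The function $G\colon\X\to\Pow(\X)$ defined by $\mem G=R^\dagger$ is an order embedding.
\end{theorem}
\begin{proof}
By \eqref{powerorder}, a relation $A$ on $\X$ satisfies $A\le G^\dagger QG$ if and only if $R^\dagger A^\dagger\le R^\dagger$, that is, $AR\le R$. As $R$ is reflexive and transitive, this is equivalent to $A\le R$.
\end{proof}

\section{Power sets and function sets}
We determine when a power set consists of characteristic functions. Let $\BB$ be the diagonal algebra on $\CC^2$, with basis $e_0,e_1$, ordered by $T=\{t:\langle e_0|te_1\rangle=0\}$. We identify a relation $\mathbf 1\to\W$ with a closed $I_\W$-invariant subspace of $H_\W=L(\CC,H_\W)$.

\begin{lemma}\label{characteristic}
Let $(\Y,S)$ be a W*-poset, and let $Q'$ be the order of $[\Y,\BB]$. The functions $F\colon\W\to[\Y,\BB]$ correspond bijectively to the relations $K_F\colon\mathbf 1\to\W\times\Y$ with $(I_\W\times S)K_F=K_F$. For functions $F$, $G$, $P$ and relations $A$ of matching types, we have $K_{FP}=(P^\dagger\times I_\Y)K_F$ and
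\[A\le G^\dagger Q'F\iff(A\times I_\Y)K_F\le K_G.\]
\end{lemma}
\begin{proof}
By Proposition \ref{duality}, a function $C$ into $\BB$ amounts to a projection $p=C^\star(|e_1\rangle\langle e_1|)$ in the algebra of its domain, and hence to the $I$-invariant subspace $L_C=\operatorname{ran}p$. It consists of the operators $c$ with $c^\dagger e_1\in L_C$ and $c^\dagger e_0\in L_C^\perp$. In particular, $L_C$ is the composite of $C^\dagger$ with the relation $\CC e_1\colon\mathbf 1\to\BB$. For two such functions $C$ and $D$, the inequality $DBC^\dagger\le T$ says that $\langle d^\dagger e_0|bc^\dagger e_1\rangle=0$ for all $b\in B$, $c\in C$ and $d\in D$. Thus
\[B\le D^\dagger TC\iff BL_C\le L_D.\]
Order $\W$ by $I_\W$, and put $K_F=L_{\hat F}$. The displayed equivalence with $B=I_\W\times S$, together with Theorem \ref{closed}, gives the bijection. The formula for $K_{FP}$ follows from $\widehat{FP}=\hat F(P\times I_\Y)$. The last claim follows from \eqref{homorder}, because $(A\times S)K_F=(A\times I_\Y)K_F$.
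\end{proof}

In the next theorem, the implication from (b) to (c) adapts the power set construction of \cite{KLM}. The main point is the implication from (c) to (a).

\begin{theorem}
For a W*-set $\X$, the following are equivalent:
\begin{itemize}
\item[(a)] $\X$ is discrete;
\item[(b)] $\X$ has a dual $\X^*$ in the monoidal category $\WRel$;
\item[(c)] $\Pow(\X)\cong[\Y,\BB]$ in $\WPOS$ for some W*-poset $(\Y,S)$.
\end{itemize}
In this case, we may take $(\Y,S)=(\X^*,I_{\X^*})$.
\end{theorem}
\begin{proof}
Condition (a) implies (b) because $\qRel$ is compact closed \cite[Theorem 3.6]{Sets} and the triangle identities persist in $\WRel$.

Assume (b), and let $E\colon\X\times\X^*\to\mathbf 1$ be the counit. For every $\W$, the map $K(V)=(V^\dagger\times I)E^\dagger$ is a bijection from relations $\W\to\X$ to relations $\mathbf 1\to\W\times\X^*$. Both it and its inverse preserve inclusions, and $K(VA^\dagger)=(A\times I)K(V)$. Define $\Theta\colon\Pow(\X)\to[\X^*,\BB]$ by $K_\Theta=K(\mem)$. Then $K_{\Theta F}=K(\mem F)$ for every function $F$ into $\Pow(\X)$. By Theorem \ref{power}, Lemma \ref{characteristic} and the Yoneda lemma, $\Theta$ is invertible in $\WSet$. It is an order embedding because
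\[A\le Q\iff\mem A^\dagger\le\mem\iff(A\times I)K_\Theta\le K_\Theta\iff A\le\Theta^\dagger Q'\Theta.\]
This proves (c).

Assume (c). Let $H=H_\X$, and let $\H$ be the W*-set with algebra $L(H)$. The relations $\H\to\X$ are the closed left $M_\X'$-submodules of $L(H)$, and $\CC t$ is a relation on $\H$ for each $t\in L(H)$. An isomorphism of W*-posets is an order embedding. So Theorem \ref{power} and Lemma \ref{characteristic} give a bijection $V\mapsto K(V)$ from these submodules onto the closed $(1\otimes S)$-invariant subspaces of $H\otimes H_\Y$, such that
\begin{equation}\label{transfer}
Vt^\dagger\subseteq W\iff(t\otimes1)K(V)\subseteq K(W)\qquad(t\in L(H)).
\end{equation}
Let $V_0$ be the closure of the set of compact operators in $M_\X'$. Both $V_0$ and $M_\X'$ are submodules as above. We show that they are equal.

Let $\xi\in K(M_\X')$. Write $\xi=\sum_nx_n\otimes\eta_n$, where $(x_n)$ is a finite or countable orthonormal family in $H$. Choose $c_n>0$ with $\sum_nc_n^{-2}\|\eta_n\|^2<\infty$ and with $c_n\to0$ if the family is infinite. Then $t=\sum_nc_n|x_n\rangle\langle x_n|$ is compact, and $\xi=(t\otimes1)\xi'$ for $\xi'=\sum_nc_n^{-1}x_n\otimes\eta_n$. The closure of $(1\otimes S)\xi'$ contains $\xi'$ and equals $K(V)$ for some $V$. The operator $t\otimes1$ maps it into the closure of $(1\otimes S)\xi$, which lies in $K(M_\X')$. By \eqref{transfer}, $Vt^\dagger\subseteq M_\X'$. These operators are compact, so $Vt^\dagger\subseteq V_0$. By \eqref{transfer} again, $\xi\in K(V_0)$. Thus $K(M_\X')\subseteq K(V_0)$, and \eqref{transfer} with $t=1$ gives $M_\X'=V_0$.

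Since $1\in V_0$, the compact operators $k\in M_\X'$ have trivial common kernel. The eigenspaces of the operators $k^\dagger k$ for nonzero eigenvalues therefore span a dense subspace of $H$. They are finite-dimensional and $M_\X$-invariant. Restriction to them embeds $M_\X$ as a von Neumann subalgebra of a direct sum of matrix algebras, which proves (a).
\end{proof}

By Theorem \ref{coreflective}, the ordered power set that \cite{KLM} assigns to a quantum set $\X$ is thus $\Pow(\X)_d$.

\appendix
\section{Relations and functions}
We collect the known facts about functions that were used above.

\begin{lemma}\label{shunt}
Let $F$ and $G$ be functions, and let $A$ and $B$ be relations of matching types.
\begin{itemize}
\item[(a)] $GA\le B$ if and only if $A\le G^\dagger B$, and $AF^\dagger\le B$ if and only if $A\le BF$.
\item[(b)] The map $B\mapsto G^\dagger BF$ preserves arbitrary meets.
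\item[(c)] If $F$ and $G$ are parallel and $F\le G$, then $F=G$.
\end{itemize}
\end{lemma}
\begin{proof}
If $GA\le B$, then $A\le G^\dagger GA\le G^\dagger B$. If $A\le G^\dagger B$, then $GA\le GG^\dagger B\le B$. Taking adjoints gives the rest of (a). By (a), the map in (b) is right adjoint to $A\mapsto GAF^\dagger$. For (c), we have $G\le GF^\dagger F\le GG^\dagger F\le F$.
\end{proof}

The following result is due to Kornell \cite{Functions}; see also \cite[Section 3]{Daws}. We include a proof for completeness.

\begin{proposition}\label{duality}
For a homomorphism $\varphi\colon M_\Y\to M_\X$, put
\[F_\varphi=\{v\in L(H_\X,H_\Y):yv=v\varphi(y)\text{ for all }y\in M_\Y\}.\]
Then $F_\varphi^\dagger F_\varphi=\varphi(M_\Y)'$, and $\varphi\mapsto F_\varphi$ is a contravariantly functorial bijection onto the functions $\X\to\Y$. We write its inverse as $F\mapsto F^\star$.
\end{proposition}
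\begin{proof}
Direct calculation shows that $F_\varphi$ is a relation with $F_\varphi F_\varphi^\dagger\le M_\Y'$ and $F_\varphi^\dagger F_\varphi\le\varphi(M_\Y)'$. The normal representation $\varphi$ is equivalent to a subrepresentation of a multiple of the representation on $H_\Y$ \cite[Theorem IV.5.5]{Takesaki}. The components of an intertwining isometry are operators $v_i\in F_\varphi$ with $\sum_iv_i^\dagger v_i=1$. Each $t\in\varphi(M_\Y)'$ then equals $\sum_iv_i^\dagger(v_it)\in F_\varphi^\dagger F_\varphi$. In particular, $F_\varphi$ is a function. It determines $\varphi$, since $\varphi(y)=\sum_iv_i^\dagger yv_i$. Functoriality follows from $F_{\mathrm{id}}=I$, the inclusion $F_\psi F_\varphi\le F_{\varphi\circ\psi}$ and Lemma \ref{shunt}(c).

Now let $F\colon\X\to\Y$ be a function. Since $1\in F^\dagger F$, the vectors $v^\dagger\eta$, for $v\in F$ and $\eta\in H_\Y$, span a dense subspace of $H_\X$. Since $FF^\dagger\le M_\Y'$, the rule $\varphi(y)v^\dagger\eta=v^\dagger y\eta$ preserves inner products when $y\in M_\Y$ is unitary. By linearity, it defines a bounded operator for every $y\in M_\Y$, and $\varphi$ is a unital $*$-representation. It is normal because the functionals $y\mapsto\langle w^\dagger\zeta|v^\dagger y\eta\rangle$ are normal. Its values commute with $M_\X'$ because $M_\X'F^\dagger\subseteq F^\dagger$. Finally, $F\le F_\varphi$ by construction, so $F=F_\varphi$.
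\end{proof}

\end{document}
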